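\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Spectra of weakly commensurable lattices]{Rigid inner forms and the spectra of weakly commensurable lattices}
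\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prasad and Rapinchuk showed that arithmetic lattices of type $A_n$, $D_{2n+1}$ or $E_6$ can be weakly commensurable without being commensurable. We prove that two congruence lattices in a simple group over a local field $k$ of characteristic zero are weakly commensurable if and only if, up to an automorphism, they have representation equivalent subgroups of finite index. When $k$ is archimedean we exclude lattices defined over $\Q$ or an imaginary quadratic field. If the two global groups are locally isomorphic, we obtain a multiplicity-preserving bijection between their automorphic spectra. As an application we answer a question of Lubotzky, Samuels and Vishne on isospectral quotients of $p$-adic buildings. The proof rescales the local members of a coherent family of rigid inner twists, and restores coherence with a central cocycle at a compact real place.
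\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper studies which commensurability classes of arithmetic lattices share a spectrum. Our tool is the notion of a \emph{coherent family} of local rigid inner twists, meaning a family that comes from one torsor on a global gerbe. Kaletha \cite{Kal18} (over number fields) and Dillery \cite{Dil} (over function fields) introduced such families to normalize transfer factors and to state the automorphic multiplicity formula. We use them to compare two trace formulas term by term.

We begin with the setting. Let $k$ be a local field of characteristic zero and $\bG$ a simply connected, absolutely almost simple, isotropic $k$-group. An \emph{admissible pair} $(F,G)$ consists of a number field $F$ which is dense in $k$, so that $k=F_{v_0}$ for a place $v_0$, and an $F$-form $G$ of $\bG$ such that $G(F_v)$ is compact for every archimedean $v\neq v_0$. A compact open subgroup $K\subset G(\A_f^{v_0})$ gives a lattice $\Lambda_K=G(F)\cap K$ in $\bG(k)$. A lattice is \emph{arithmetic} if it is commensurable with some $\Lambda_K$, and \emph{congruence} if it contains some $\Lambda_K$.

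Two lattices $\Lambda,\Lambda'$ are \emph{representation equivalent} if $L^2(\Lambda\backslash\bG(k))$ and $L^2(\Lambda'\backslash\bG(k))$ are isomorphic representations of $\bG(k)$. The quotients of the symmetric space or building are then isospectral, on functions and on forms. Following \cite{PR09}, two semisimple elements $g,g'$ are \emph{weakly commensurable} if $\chi(g)=\chi'(g')\neq 1$ for characters $\chi,\chi'$ of maximal tori containing them. Two lattices are weakly commensurable if each semisimple element of infinite order in either one is weakly commensurable to such an element of the other.

Representation equivalent cocompact lattices are weakly commensurable (cf. \cite{BPR}). Unless $\bG$ has type
\begin{equation}\label{types}
A_n\ (n\geq 2),\qquad D_{2n+1}\ (n\geq 2),\qquad E_6,
\end{equation}
weakly commensurable arithmetic lattices are commensurable up to an automorphism of $\bG$. This is due to Prasad--Rapinchuk \cite{PR09} and Garibaldi \cite{Gar}, after Reid's work \cite{Rei} in type $A_1$. In the types \eqref{types} there are counterexamples \cite[\S 9]{PR09}. Their construction compares the maximal tori of two groups but does not count conjugacy classes, so it does not decide whether the two commensurability classes contain isospectral lattices.

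The closest earlier result is that of Lubotzky, Samuels and Vishne \cite{LSV}. They applied the Jacquet--Langlands correspondence to division algebras with the same ramification, and obtained incommensurable representation equivalent lattices in $\PGL_d$ over $\R$, $\mathbb{C}$ and local function fields. Over a $p$-adic field all lattices are of outer type, and they left that case open \cite[Question 5]{LSV}.

We show that weak commensurability is the only obstruction, under the hypothesis
\begin{equation}\tag{$*$}\label{star}
F \text{ has an archimedean place different from } v_0.
\end{equation}
This always holds when $k$ is non-archimedean. For archimedean $k$ it excludes exactly $\Q$ and the imaginary quadratic fields.

\begin{thm}\label{main}
Suppose that $\bG$ has one of the types \eqref{types}. Let $\Lambda,\Lambda'\subset\bG(k)$ be cocompact congruence lattices attached to admissible pairs $(F,G)$ and $(F',G')$, where $F$ satisfies \eqref{star}. The following are equivalent.
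\begin{enumerate}
\item The lattices $\Lambda$ and $\Lambda'$ are weakly commensurable.
\item We have $F=F'$, and $G$ and $G'$ have the same $F_v$-rank for every place $v$.
\item There are torsion-free subgroups $\Delta\subset\Lambda$ and $\Delta'\subset\Lambda'$ of finite index, and a $k$-automorphism $\alpha$ of $\bG$, such that $\alpha(\Delta)$ and $\Delta'$ are representation equivalent.
\end{enumerate}
\end{thm}

The new implication is (2) $\Rightarrow$ (3). In the remaining types, (1) and (3) are equivalent by the results quoted above.

In types $A_2$, $A_3$, $A_5$, $D_{2n+1}$ and $E_6$, condition (2) forces $G$ and $G'$ to be isomorphic over every completion. For such groups we prove much more, and there is no need to shrink the level. Write $m_G(\pi)$ for the multiplicity of $\pi$ in $L^2(G(F)\backslash G(\A))$, and $\pi^\vee$ for the contragredient.

\begin{thm}\label{twins}
Suppose that $\bG$ has one of the types \eqref{types}. Let $(F,G)$ and $(F,G')$ be admissible pairs satisfying \eqref{star}, with $G_{F_v}\cong G'_{F_v}$ for all $v$. Then there are a finite set $S\not\ni v_0$ of finite places and an isomorphism $\varphi=\prod_v\varphi_v\colon G(\A)\to G'(\A)$ such that
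$$m_G(\pi_S\otimes\pi^S)=m_{G'}\big((\pi_S^\vee\otimes\pi^S)\circ\varphi^{-1}\big)$$
for every irreducible unitary representation $\pi_S\otimes\pi^S$ of $G(\A)$. For every level of the form $K=\prod_v K_v$, the lattices $\varphi_{v_0}(\Lambda_K)$ and $\Lambda_{\varphi(K)}$ are representation equivalent.
\end{thm}

We count the commensurability classes that arise in Proposition \ref{count}. Recall that two closed manifolds are \emph{length-commensurable} if the rational multiples of the lengths of their closed geodesics form the same set.

\begin{cor}\label{geometry}
Let $\bG$ be $\mathrm{Spin}(4n+1,1)$ with $n\geq 1$ or $\mathrm{SU}(n,1)$ with $n\geq 2$. Let $M,M'$ be quotients of its symmetric space by torsion-free congruence lattices defined over fields other than $\Q$. Then $M$ and $M'$ are length-commensurable if and only if they have isospectral finite covers.
\end{cor}

\begin{cor}\label{existence}
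Let $k$ be any local field of characteristic zero, and let $\bG$ have one of the types \eqref{types}. Then $\bG(k)$ contains arbitrarily large finite families of representation equivalent torsion-free cocompact arithmetic lattices, no two of which are commensurable up to a continuous automorphism. In particular, for $k$ non-archimedean and $d\geq 3$, the building of $\PGL_d(k)$ has isospectral incommensurable finite arithmetic quotients. This answers \cite[Question 5]{LSV}.
\end{cor}

Here is the role of the gerbe. An isomorphism of local inner twists is well defined only up to $G_{\ad}(F_v)$, and conjugation by this group can change automorphic multiplicities \cite{LL}. An isomorphism of \emph{rigid} inner twists is well defined up to $G(F_v)$. Moreover, a family of local conjugacy classes is rational exactly when it is coherent, and coherence is the vanishing of a sum of local invariants. We multiply finitely many of these invariants by odd integers. This changes the sum by twice a cocharacter of an adjoint torus. At a compact real place complex conjugation acts by $-1$ on every cocharacter lattice, and we deduce that one central cocycle at that place cancels the change for all conjugacy classes at once.

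Changing local invariants to produce new global forms goes back to \cite{LSV} and \cite[\S 9]{PR09}. The arrangement of the trace formula by stable classes is due to Langlands and Kottwitz \cite{Kot86}. The involution of \S\ref{chevalley} is the one used to describe contragredients in \cite{Kal13, Pra}.

Our results have two limits. We prove nothing when \eqref{star} fails, which includes all non-cocompact lattices. For a non-congruence arithmetic lattice, Theorem \ref{main} gives a lattice $\Delta$ commensurable with it, rather than a subgroup.

\subsection{Overview}
In \S 2 we recall the cohomology of the global gerbe and write the trace formula as a sum over coherent families. In \S 3 we rescale a rigid inner twist and prove that the rescaling preserves coherence. In \S 4 we match local orbital integrals and compare the two spectra. The statements above are deduced in \S 5.

\subsection{Notation and terminology}
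Throughout, $F$ is a number field with algebraic closure $\overline{F}$, Galois group $\Gamma$, adeles $\A$ and finite adeles $\A_f$. A superscript on $\A$ or $\A_f$ omits the indicated places. For a connected reductive $F$-group $H$, we write $\tau(H)$ for its Tamagawa number and $\ker^1(F,H)$ for the set of everywhere locally trivial classes in $H^1(F,H)$.

We fix a quasi-split, simply connected, absolutely almost simple $F$-group $G^*$ with center $Z$, and put $A^\vee=\mathrm{Hom}(X^*(Z),\Q/\Z)$. Thus $A^\vee=X_*(T/Z)/X_*(T)$ for every maximal torus $T\subset G^*$. In \S\S 2--4 the type of $G^*$ is arbitrary.

\section{Preliminaries}

\subsection{The gerbes $\E$ and $\E_v$}
We use the number field version of the gerbe of \cite{Dil}, which is constructed in \cite{Kal18}. One fixes a suitable place of $\overline{F}$ above each place $v$, with decomposition group $\Gamma_v$. There are extensions $\E$ of $\Gamma$ by $P(\overline{F})$ and $\E_v$ of $\Gamma_v$ by $u_v(\overline{F_v})$, where $P$ and $u_v$ are profinite multiplicative groups. They come with homomorphisms $\E_v\to\E$ over $\Gamma_v\subset\Gamma$.

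Let $H$ be a connected reductive group with a finite central subgroup $N$. Then $H^1(\E,N\to H)$ is the set of classes of continuous cocycles $h\colon\E\to H(\overline{F})$ whose restriction to $P$ is an algebraic homomorphism into $N$. The local sets are defined in the same way, and $h_v$ denotes the pullback of $h$ to $\E_v$. The inner twist $H_h$ has the same geometric points as $H$, with $e\in\E$ acting by $g\mapsto h(e)e(g)h(e)^{-1}$.

For a maximal torus $T\subset H$, with coroot lattice $Q_H^\vee$, put
$$Y_H=X_*(T)/Q_H^\vee,\qquad \overline{Y}_H=X_*(T/N)/Q_H^\vee,\qquad \Y_v(H)=(\overline{Y}_H/I_vY_H)_{\mathrm{tor}}.$$
Here $I_v$ is the augmentation ideal of $\Gamma_v$. We write $I$ for that of $\Gamma$.

\begin{thm}[Kaletha, Ta\"ibi]\label{gerbe}
\leavevmode
\begin{enumerate}
\item \cite[\S 4]{Kal16} There are maps $\kappa_v\colon H^1(\E_v,N\to H)\to\Y_v(H)$, functorial in pairs $(N,H)$ over $F_v$, which extend the Tate--Nakayama and Kottwitz maps of the case $N=1$. The map $\kappa_v$ is bijective if $v$ is finite, and is a group isomorphism if $H$ is a torus.
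\item \cite[Cors. 3.7.5, 3.8.2]{Kal18} A family of local classes $(h_v)_v$ comes from $H^1(\E,N\to H)$ if and only if almost all $h_v$ are neutral and
$$\sum_v\kappa_v(h_v)=0\quad\text{in }\overline{Y}_H/IY_H.$$
\item \cite[\S 3.3, Lem. 3.6.1]{Kal18} An $F$-homomorphism $P\to N$ is determined by its pullbacks to the groups $u_v$. The map $H^1(\E,N\to H)\to H^1(F,H/N)$ is surjective.
\item \cite[Prop. 6.1.1]{Tai} Let $h$ be a global cocycle. For almost all $v$, the cocycle $h_v$ is inflated from a cocycle of $\mathrm{Gal}(F_v^{\mathrm{nr}}/F_v)$ with values in $H(O_v^{\mathrm{nr}})$.
\end{enumerate}
\end{thm}

We call a family as in (2) \emph{coherent}. The function field counterparts of (2) and (4) are in \cite[\S\S 4.3--4.4]{Dil}. We also use that $\tau(H)$ and $|\ker^1(F,H)|$ are invariant under inner twisting \cite[\S\S 4--5]{Kot84}, \cite{Kot88}, and that $\ker^1(F,H)$ is trivial when $H$ is simply connected or adjoint \cite[Ch. 6]{PlR}.

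\begin{lem}\label{fibers}
Each coherent family comes from exactly $|\ker^1(F,H)|$ global classes. In particular, a class in $H^1(\E,Z\to G^*)$ is determined by its localizations.
\end{lem}

\begin{proof}
Let $h$ be one global cocycle giving the family. By Theorem \ref{gerbe}(3), any other has the same restriction to $P$, so it equals $bh$ for some $b\in Z^1(F,H_h)$. The cocycles $bh$ and $b'h$ are cohomologous exactly when $b$ and $b'$ are, and the same holds locally. The classes in question are therefore parametrized by $\ker^1(F,H_h)$.
\end{proof}

From now on $H$ is a connected reductive subgroup of $G^*$ of maximal rank and $N=Z$, unless we say otherwise. Then $\overline{Y}_H/Y_H=A^\vee$. Since $Y_{G^*}=0$, we have $\Y_v(G^*)=A^\vee$.

\subsection{The Chevalley involution}\label{chevalley}
Fix an $F$-pinning of $G^*$ with maximal torus $T_0$. Let $w_0$ be the longest element of the Weyl group, $\theta$ the pinned automorphism inducing $-w_0$, and $\rho^\vee\in X_*(T_0/Z)$ half the sum of the positive coroots. The automorphism
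$$C=\Ad(\rho^\vee(-1))\circ\theta$$
is defined over $F$ and acts by $-1$ on $A^\vee$.

\begin{lem}\label{kostant}
Let $z$ represent a class in $H^1(\E,Z\to G^*)$, and let $T'$ be a maximal $F$-torus of $G^*_z$. There are a maximal $F$-torus $T\subset G^*$ on which $C$ acts by inversion, and an element $g\in G^*(\overline{F})$, such that $\Ad(g)\colon T\to T'$ is an $F$-isomorphism.
\end{lem}

\begin{proof}
The pinning gives a principal $\mathfrak{sl}_2$-triple in $\mathfrak{g}=\mathrm{Lie}(G^*)$, defined over $F$ and fixed by $\theta$. Let $X_+,X_-$ be its nilpotent members. By Kostant \cite{Kos}, the affine space $\mathfrak{s}=X_-+\mathfrak{g}^{X_+}$ maps isomorphically onto $\mathfrak{g}/\!\!/G^*$. The linear map $-dC$ fixes $X_+$ and $X_-$, so it preserves $\mathfrak{s}$. It acts on $\mathrm{Lie}(T_0)$ as $w_0$, so it fixes every invariant polynomial. Hence $-dC$ is the identity on $\mathfrak{s}$.

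Choose a regular element $X'\in\mathrm{Lie}(T')(F)$. Its image in $\mathfrak{g}/\!\!/G^*$ is $F$-rational, so $X'=\Ad(g)X$ with $X\in\mathfrak{s}(F)$ and $g\in G^*(\overline{F})$. The centralizer $T$ of $X$ is a maximal $F$-torus. Each element $g^{-1}z(e)e(g)$ centralizes $X$ and so lies in $T$. Therefore $\Ad(g)\colon T\to T'$ is defined over $F$.

Since $dC(X)=-X$, the automorphism $C$ preserves $T$. Its class modulo the Weyl group is that of $-1$. So $t\mapsto C(t)^{-1}$ is an element of the Weyl group of $T$. This element fixes the regular element $X$, and is therefore trivial.
\end{proof}

\subsection{The trace formula}
For the rest of \S\S 2--4 we fix a real place $v_1$, and consider only global cocycles $z$ for which $G^*_z(F_{v_1})$ is compact. Then $G^*_z$ is anisotropic, and all its rational points are semisimple.

Call $\gamma\in G^*(F)$ \emph{adapted} if it lies in a maximal $F$-torus which is anisotropic over $F_{v_1}$ and on which $C$ acts by inversion. Fix a set $\mathcal{R}$ of representatives for the adapted elements modulo $G^*(\overline{F})$-conjugacy. By Lemma \ref{kostant}, each element of $G^*_z(F)$ is $G^*(\overline{F})$-conjugate to exactly one $\gamma\in\mathcal{R}$. The centralizer $H_\gamma$ of $\gamma$ in $G^*$ is connected and reductive, because $G^*$ is simply connected.

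Let $\D(\gamma,z)$ be the fiber over $[z]$ of $H^1(\E,Z\to H_\gamma)\to H^1(\E,Z\to G^*)$, and let $\D_v(\gamma,z)$ be its local analogue. To $\delta=g\gamma g^{-1}\in G^*_z(F)$ we attach the cocycle
\begin{equation}\label{inv}
h(e)=g^{-1}z(e)e(g),
\end{equation}
which has values in $H_\gamma$. This gives the usual bijection from the $G^*_z(F)$-conjugacy classes of such $\delta$ to $\D(\gamma,z)$, and $\Ad(g)$ identifies $(H_\gamma)_h$ with the centralizer of $\delta$. The same holds over each $F_v$.

Fix nonzero invariant top forms over $F$ on $G^*$ and on each $H_\gamma$. They are rational on every inner twist, local or global, and any automorphism of the group preserves them up to sign. The Tamagawa measure of a twist is the product of the resulting local measures, multiplied by positive constants that do not depend on the twist. We build these constants into the local measures. For $h\in\D_v(\gamma,z)$ and $f_v\in C_c^\infty(G^*_z(F_v))$, let $O_v(\gamma,h,f_v)$ be the orbital integral of $f_v$ over the class with invariant $h$.

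\begin{prop}\label{traceformula}
Let $R_z$ be the representation $L^2(G^*_z(F)\backslash G^*_z(\A))$. For $f=\prod_v f_v$ in $C_c^\infty(G^*_z(\A))$,
$$\tr R_z(f)=\sum_{\gamma\in\mathcal{R}}\tau(H_\gamma)\,|\ker^1(F,H_\gamma)|\sum_{(h_v)}\prod_v O_v(\gamma,h_v,f_v),$$
where the inner sum runs over the coherent families in $\prod_v\D_v(\gamma,z)$.
\end{prop}

\begin{proof}
The trace formula for a compact quotient is the finite sum
$$\tr R_z(f)=\sum_{\gamma\in\mathcal{R}}\ \sum_{h\in\D(\gamma,z)}\tau((H_\gamma)_h)\prod_v O_v(\gamma,h_v,f_v),$$
and $\tau((H_\gamma)_h)=\tau(H_\gamma)$. By Lemma \ref{fibers} for $G^*$, a global class $h$ lies in $\D(\gamma,z)$ exactly when $h_v\in\D_v(\gamma,z)$ for all $v$. By the same lemma for $H_\gamma$, each coherent family occurs $|\ker^1(F,H_\gamma)|$ times.
\end{proof}

\section{Rescaling a coherent family}
Fix a global cocycle $z$ such that $G:=G^*_z$ is compact at $v_1$, and put $x_v=\kappa_v(z_v)\in A^\vee$. By Theorem \ref{gerbe}(2) we have $\sum_v x_v=0$.

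\subsection{Central cocycles at the compact place}
By Lemma \ref{kostant}, the group $G^*_{F_{v_1}}$ has an anisotropic maximal torus.

\begin{lem}\label{central}
For each $y\in A^\vee$ there is a cocycle $\zeta_y\colon\E_{v_1}\to Z(\mathbb{C})$ with the following property. Let $H\subset G^*_{F_{v_1}}$ be any connected reductive subgroup containing an anisotropic maximal torus of $G^*_{F_{v_1}}$, and let $\tilde{y}\in\overline{Y}_H$ lift $y$. Then $I_{v_1}Y_H=2Y_H$, and
$$\kappa_{v_1}(\zeta_yh)=\kappa_{v_1}(h)+2\tilde{y}\qquad\text{for all }h\in H^1(\E_{v_1},Z\to H).$$
\end{lem}

\begin{proof}
Complex conjugation acts by $-1$ on the cocharacters of an anisotropic real torus. So $I_{v_1}Y_H=2Y_H$, and the class of $2\tilde{y}$ does not depend on the lift.

Fix one anisotropic maximal torus $T$. By Theorem \ref{gerbe}(1), the map
$$H^1(\E_{v_1},Z\to T)\to H^1(F_{v_1},T/Z)$$
is the projection $\overline{Y}_T/2Y_T\to\overline{Y}_T/2\overline{Y}_T$, which kills $2\tilde{y}$. As $T(\mathbb{C})\to(T/Z)(\mathbb{C})$ is surjective, the class $2\tilde{y}$ is represented by a cocycle with values in $Z$. Call it $\zeta_y$.

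Any other anisotropic maximal torus has the form $T'=gTg^{-1}$ with $g\in G^*(\mathbb{C})$. The isomorphism $\Ad(g)\colon T\to T'$ is defined over $\R$, since conjugation acts by $-1$ on both cocharacter lattices, and it is the identity on $Z$. By functoriality, $\zeta_y$ has invariant $2\tilde{y}$ in $\Y_{v_1}(T')$ too. This proves the formula whenever $H$ is a torus.

In general, let $T'\subset H$ be an anisotropic maximal torus. The map $H^1(\R,T'/Z)\to H^1(\R,H/Z)$ is surjective \cite[Lem. 10.2]{Kot86}. Hence $h$ is represented by a cocycle with values in $T'$, and the formula follows by functoriality.
\end{proof}

\subsection{The rescaled twist}
Each group $\Y_v(H)$, for $H\subset G^*$ of maximal rank, is finite. It is determined by a subsystem of the root system of $G^*$ together with a group of automorphisms of that root system. So only finitely many such groups occur up to isomorphism, and we may fix an even integer $\ell>0$ that kills them all. In particular $\ell$ kills $A^\vee$.

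\begin{const}\label{rescale}
Let $S$ be a finite set of finite places. For each $v\in S$, let $a_v$ be an integer prime to $\ell$, and hence odd. Put
$$y=-\sum_{v\in S}\frac{a_v-1}{2}\,x_v\in A^\vee.$$
Consider the following family of local classes for $G^*$:
$$\kappa_v^{-1}(a_vx_v)\ \text{ at }v\in S,\qquad [\zeta_yz_{v_1}]\ \text{ at }v_1,\qquad [z_v]\ \text{ at all other }v.$$
By Lemma \ref{central}, its invariants have sum $\sum_vx_v+\sum_{v\in S}(a_v-1)x_v+2y=0$. So it comes from a global cocycle $z'$. We put $G'=G^*_{z'}$. This group is compact at $v_1$, because $\zeta_y$ is central.
\end{const}

\subsection{Preservation of coherence}
Let $\gamma\in\mathcal{R}$ and $H=H_\gamma$. We define bijections
$$b_v\colon\D_v(\gamma,z)\to\D_v(\gamma,z').$$
For $v\in S$, the map $\kappa_v$ identifies these two sets with the fibers of $\Y_v(H)\to A^\vee$ over $x_v$ and $a_vx_v$. We let $b_v$ be multiplication by $a_v$, which is an automorphism of $\Y_v(H)$. We let $b_{v_1}$ be multiplication by $\zeta_y$. At all other places $b_v$ is the identity.

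\begin{prop}\label{coherence}
A family $(h_v)_v\in\prod_v\D_v(\gamma,z)$ is coherent if and only if $(b_vh_v)_v$ is coherent.
\end{prop}

\begin{proof}
The two families differ at finitely many places, so we may assume that almost all their members are neutral. For $v\in S$ choose $\lambda_v\in\overline{Y}_H$ representing $\kappa_v(h_v)$. Its image in $A^\vee$ is $x_v$. Since $\gamma$ is adapted, Lemma \ref{central} applies to $H$. It gives
$$\sum_v\kappa_v(b_vh_v)-\sum_v\kappa_v(h_v)=2\Big(\tilde{y}+\sum_{v\in S}\frac{a_v-1}{2}\,\lambda_v\Big)\quad\text{in }\overline{Y}_H/IY_H.$$
By the choice of $y$, the element in parentheses maps to zero in $A^\vee$, so it lies in $Y_H$. The right side therefore lies in $2Y_H=I_{v_1}Y_H\subset IY_H$. Now apply Theorem \ref{gerbe}(2).
\end{proof}

\section{Comparison of spectra}
We keep the notation of Construction \ref{rescale}.

\begin{Def}
Functions $f_v\in C_c^\infty(G(F_v))$ and $f'_v\in C_c^\infty(G'(F_v))$ \emph{match} if
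$$O_v(\gamma,h,f_v)=O_v(\gamma,b_vh,f'_v)\qquad\text{for all }\gamma\in\mathcal{R}\text{ and }h\in\D_v(\gamma,z).$$
\end{Def}

Let $f=\prod_vf_v$ and $f'=\prod_vf'_v$ be adelic test functions that match at every place. Propositions \ref{traceformula} and \ref{coherence} give
\begin{equation}\label{traces}
\tr R_z(f)=\tr R_{z'}(f').
\end{equation}
It remains to find enough matching functions.

\subsection{Places where the groups are isomorphic}
Let $v$ be a place outside $S$, or a place of $S$ with $a_v=-1$. Put $z_v^\sharp=C\circ z_v$ if $v\in S$, put $z_{v_1}^\sharp=\zeta_yz_{v_1}$, and put $z_v^\sharp=z_v$ otherwise. Then $[z_v^\sharp]=[z'_v]$. For $v\in S$ this holds because both classes have invariant $-x_v$. Choose $g_v\in G^*(\overline{F_v})$ with
$$z'_v(e)=g_v\,z_v^\sharp(e)\,e(g_v)^{-1}.$$
We obtain an $F_v$-isomorphism $\varphi_v\colon G\to G'$, given by $\Ad(g_v)\circ C$ if $v\in S$ and by $\Ad(g_v)$ otherwise.

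By Theorem \ref{gerbe}(4) and Lang's theorem, for almost all $v$ both $z_v$ and $z'_v$ are coboundaries of elements of $G^*(O_v^{\mathrm{nr}})$. At these places we take $g_v\in G^*(O_v^{\mathrm{nr}})$. Then $\varphi_v(G(O_v))=G'(O_v)$ for almost all $v$, so the $\varphi_v$ define an isomorphism of topological groups
$$\varphi^S\colon G(\A^S)\to G'(\A^S).$$

\begin{lem}\label{easymatch}
Let $f_v\in C_c^\infty(G(F_v))$. Define $f'_v$ by $f'_v(\varphi_v(g))=f_v(g)$ if $v\notin S$, and by $f'_v(\varphi_v(g))=f_v(g^{-1})$ if $v\in S$ and $a_v=-1$. Then $f_v$ and $f'_v$ match.
\end{lem}

\begin{proof}
Let $\delta=g\gamma g^{-1}\in G(F_v)$ have invariant $h$. If $v\notin S$, put $\delta'=\varphi_v(\delta)=(g_vg)\gamma(g_vg)^{-1}$. By \eqref{inv}, its invariant is the class of $g^{-1}z_v^\sharp(e)e(g)$, which is $b_vh$.

If $v\in S$, put $\delta'=\varphi_v(\delta)^{-1}$. Since $C(\gamma)=\gamma^{-1}$, we have $\delta'=(g_vC(g))\gamma(g_vC(g))^{-1}$, and its invariant is $C\circ h$. The automorphism $C$ preserves $H_\gamma$ and inverts one of its maximal tori, so it acts by $-1$ on $\Y_v(H_\gamma)$. Hence $C\circ h=b_vh$.

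In both cases $\varphi_v$ maps the centralizer of $\delta$ onto that of $\delta'$. It preserves our top forms up to sign, so the two orbital integrals agree.
\end{proof}

\subsection{Inner forms of $\SL_n$}
Now let $v\in S$ be a place with $G^*_{F_v}\cong\SL_n$, and let $a_v$ be arbitrary. Over $F_v$ we have $G=\SL_1(B)$ and $G'=\SL_1(B')$, for central simple algebras of degree $n$ with $[B']=a_v[B]$. They have the same index $d$. Write $n=md$ and $B=M_m(D)$. The groups $G(F_v)$ and $G'(F_v)$ need not be isomorphic, so we restrict the level.

Let $\varpi$ be a uniformizer of $F_v$ and $q$ the order of the residue field. Choose a minimal hereditary order $\mathfrak{A}\subset B$, with radical $\mathfrak{P}$. Then $\mathfrak{A}/\mathfrak{P}\cong(\mathbb{F}_{q^d})^m$, and $J=\mathfrak{A}^\times$ is an Iwahori subgroup of $B^\times$. For $j\geq 0$ put
$$U_j=1+\varpi^j\mathfrak{P},\qquad K_{v,j}=U_j\cap G(F_v).$$
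The groups $K_{v,j}$ form a basis of neighborhoods of $1$. Primes denote the same objects for $B'$.

\begin{prop}\label{hardmatch}
The groups $K_{v,j}$ and $K'_{v,j}$ have the same volume, and their characteristic functions match.
\end{prop}

\begin{proof}
We give $B^\times$, $B'^\times$ and the centralizers in them the measures that come from invariant forms on $\GL_n$ and its subgroups.

\emph{Step 1: volumes.} Up to a constant common to $B$ and $B'$, the measure on $B^\times$ is $|\Nrd(b)|^{-n}db$, where $db$ is self-dual for the reduced trace form. The dual lattice of $\mathfrak{A}$ is $\varpi^{-1}\mathfrak{P}$, which contains $\mathfrak{A}$ with index $q^{n^2-n}$. So $\vol(\mathfrak{A})=\vol(\mathfrak{A}')$. It follows that $\vol(J)=\vol(J')$ and $\vol(U_j)=\vol(U'_j)$. The reduced norm maps both $U_j$ and $U'_j$ onto $1+\varpi^{j+1}O_v$; for surjectivity, use an unramified maximal subfield of $D$. Hence $\vol(K_{v,j})=\vol(K'_{v,j})$.

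\emph{Step 2: regular orbital integrals of $1_J$.} By \cite{DKV}, there is a transfer $\phi\in C_c^\infty(\GL_n(F_v))$ of $1_J$. Its regular semisimple orbital integrals equal those of $1_J$ on the classes that come from $B^\times$, and vanish on the others. Let $\phi'$ be a transfer of $1_{J'}$.

An irreducible tempered representation of $\GL_n(F_v)$ has the form $\Pi=\sigma_1\times\dots\times\sigma_s$, with $\sigma_i$ in the discrete series of $\GL_{n_i}(F_v)$. We apply the Weyl integration formula and the formula for an induced character. They give $\tr\Pi(\phi)=0$ unless each $n_i$ has the form $m_id$. In that case the character identity of the local Jacquet--Langlands correspondence \cite{DKV} gives
$$\tr\Pi(\phi)=(-1)^{n-m}\vol(J)\dim\big(\mathrm{JL}(\sigma_1)\times\dots\times\mathrm{JL}(\sigma_s)\big)^J.$$
The discrete series of $\GL_{m_i}(D)$ with an Iwahori-fixed vector are the unramified twists of the Steinberg representation (see the classification in \cite{DKV, Tad}). Each has a line of such vectors, and they correspond to the unramified twists of the Steinberg representation of $\GL_{n_i}(F_v)$. So the dimension above is $m!/\prod_im_i!$ if every $\sigma_i$ is such a twist, and is zero otherwise.

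This expression is the same for $B'$, so $\phi$ and $\phi'$ have the same tempered traces. By Kazhdan's density theorem \cite[Thm. 0]{Kaz} they have the same regular orbital integrals. Thus $\phi$ is a transfer of both $1_J$ and $1_{J'}$.

\emph{Step 3: singular orbital integrals.} Let $\delta\in B^\times$ and $\delta'\in B'^\times$ be semisimple, with the same reduced characteristic polynomial. By \cite[\S 3, Prop. 2]{Kot88}, matching of regular orbital integrals between a group and its quasi-split inner form extends to all semisimple classes, after multiplication by the Kottwitz sign of the centralizer. The centralizer of $\delta$ is a product of groups $B_i^\times$, where $B_i$ is central simple over a field factor $E_i$ of $F_v[\delta]$. The degree of $B_i$ is determined by the characteristic polynomial, and its index is $d/\gcd(d,[E_i:F_v])$. So the centralizers of $\delta$ and $\delta'$ have the same Kottwitz sign, and
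\begin{equation}\label{iwahori}
O^{B^\times}_\delta(1_J)=O^{B'^\times}_{\delta'}(1_{J'}).
\end{equation}

\emph{Step 4: passage to $U_j$.} Write $\delta=1+\varpi^jX$. If $X$ is not topologically nilpotent, then the class of $\delta$ misses $U_j$ and the class of $\delta'$ misses $U'_j$. Suppose that it is. As $\mathfrak{A}/\mathfrak{P}$ is a product of fields, $\mathfrak{P}$ is the set of topologically nilpotent elements of $\mathfrak{A}$. Hence $g^{-1}\delta g\in U_j$ if and only if $g^{-1}(1+X)g\in J$. The elements $\delta$ and $1+X$ have the same centralizer. Applying \eqref{iwahori} to $1+X$, we get in all cases
\begin{equation}\label{deep}
O^{B^\times}_\delta(1_{U_j})=O^{B'^\times}_{\delta'}(1_{U'_j}).
\end{equation}

\emph{Step 5: passage to $G$.} Let $\delta\in G(F_v)$ be geometrically conjugate to $\gamma\in\mathcal{R}$. Its $B^\times$-conjugacy class is the union of the $G(F_v)$-classes indexed by $\D_v(\gamma,z)$. The normalizer of $\mathfrak{A}$ in $B^\times$ has surjective reduced norm, so it permutes these classes transitively. It also preserves $U_j$ and the invariant measure. Therefore, for each $h\in\D_v(\gamma,z)$,
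$$O^{B^\times}_\delta(1_{U_j})=c_\gamma\,|\D_v(\gamma,z)|\,O_v(\gamma,h,1_{K_{v,j}}),$$
where $c_\gamma>0$ depends only on the normalizations made on the split groups. The same formula holds for $B'$, and $|\D_v(\gamma,z)|=|\D_v(\gamma,z')|$ because $b_v$ is bijective. The result follows from \eqref{deep}.
\end{proof}

\subsection{The global comparison}

\begin{thm}\label{comparison}
In Construction \ref{rescale}, assume that $G^*_{F_v}\cong\SL_n$ at each $v\in S$ with $a_v\neq-1$. At such a place let $(K_v,K'_v)=(K_{v,j},K'_{v,j})$ for any $j$. At a place with $a_v=-1$, let $K_v\subset G(F_v)$ be any compact open subgroup, and let $K'_v=\varphi_v(K_v)$. Put $K_S=\prod_{v\in S}K_v$ and $K'_S=\prod_{v\in S}K'_v$.
\begin{enumerate}
\item The representations $R_z^{K_S}$ and $R_{z'}^{K'_S}\circ\varphi^S$ of $G(\A^S)$ are isomorphic.
\item If $a_v=-1$ for all $v\in S$, and $\varphi=\prod_v\varphi_v$, then for all irreducible unitary $\pi_S\otimes\pi^S$ we have $m_G(\pi_S\otimes\pi^S)=m_{G'}((\pi_S^\vee\otimes\pi^S)\circ\varphi^{-1})$.
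\end{enumerate}
\end{thm}

\begin{proof}
A subgroup is stable under inversion. So Lemma \ref{easymatch} and Proposition \ref{hardmatch} show that $1_{K_v}$ matches $1_{K'_v}$ for all $v\in S$, and $\vol(K_S)=\vol(K'_S)$. Apply \eqref{traces} to $1_{K_S}\otimes f^S$ and $1_{K'_S}\otimes(f^S\circ(\varphi^S)^{-1})$. It shows that the two representations in (1) have the same trace on every $f^S$. They are therefore isomorphic, by linear independence of characters \cite[Lem. 16.1.1]{JL}.

For (2), apply \eqref{traces} to an arbitrary factorizable $f$ and the function $f'$ of Lemma \ref{easymatch}. The trace of $g\mapsto f_S(g^{-1})$ on $\pi_S^\vee$ is the trace of $f_S$ on $\pi_S$. We conclude again by linear independence of characters.
\end{proof}

\section{Applications to lattices}
From now on the groups have one of the types \eqref{types}. Then $A^\vee$ is cyclic, of order $n+1$, $4$ or $3$, and $C$ represents the only nontrivial outer automorphism. So over any extension $E$ of $F$, two classes $c,c'\in H^1(E,G^*_{\ad})$ define isomorphic groups exactly when $c'\in\{c,Cc\}$.

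\subsection{Weak commensurability}
For finite $v$, Theorem \ref{gerbe}(1) identifies $H^1(F_v,G^*_{\ad})$ with $A^\vee/I_vA^\vee$. Under this identification $C$ acts by $-1$, and the image of a rigid class is the image of its invariant.

\begin{lem}\label{ranks}
Let $v$ be finite. Two classes in $H^1(F_v,G^*_{\ad})$ define groups of the same $F_v$-rank if and only if they have the same order.
\end{lem}

\begin{proof}
If $G^*$ is not split at $v$, the group $A^\vee/I_vA^\vee=A^\vee/2A^\vee$ has at most two elements, and the trivial class is the only one of maximal rank. If $G^*$ is split at $v$, the ranks are listed in \cite{Tit}. A class of order $d$ in type $A_n$ gives rank $(n+1)/d-1$. In type $D_{2n+1}$, orders $1,2,4$ give ranks $2n+1$, $2n-1$, $n-1$. In type $E_6$, orders $1,3$ give ranks $6,2$.
\end{proof}

\begin{prop}\label{realize}
Let $(F,G)$ and $(F,G')$ be admissible pairs satisfying \eqref{star}, with the same rank at every place. Then $G$ and $G'$ arise from Construction \ref{rescale}, with $v_0\notin S$ and with the assumption of Theorem \ref{comparison} satisfied. If they are isomorphic at every place, we may take $a_v=-1$ for all $v\in S$.
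\end{prop}

\begin{proof}
At almost every place both groups are quasi-split, and by the equality of ranks one is split if and only if the other is. By the Chebotarev density theorem they have the same quasi-split inner form $G^*$. Let $c,c'\in H^1(F,G^*_{\ad})$ define them. After replacing $c'$ by $Cc'$ if necessary, we have $c_{v_0}=c'_{v_0}$. At an archimedean place $v\neq v_0$ both groups are compact. The outer automorphism of a compact group is realized over $\R$, so $c_v=c'_v$ there too. By \eqref{star} such a place exists; call it $v_1$.

Let $S$ be the finite set of places with $c_v\neq c'_v$. For $v\in S$, Lemma \ref{ranks} shows that $c_v$ and $c'_v$ generate the same subgroup of a cyclic group killed by $\ell$. So $c'_v=a_vc_v$ for an integer $a_v$ prime to $\ell$. We take $a_v=-1$ whenever possible, that is, whenever $G_{F_v}\cong G'_{F_v}$. In the remaining case $c_v$ has order at least $5$, so $G^*_{F_v}$ is split of type $A$.

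Lift $c$ to a global cocycle $z$ by Theorem \ref{gerbe}(3), and let $z'$ be given by Construction \ref{rescale}. The image of $z'$ in $H^1(F,G^*_{\ad})$ agrees with $c'$ at every place. By the Hasse principle for adjoint groups it equals $c'$.
\end{proof}

Let $G_c$ be the product of the groups $G(F_v)$ over the archimedean places $v\neq v_0$. Strong approximation \cite[Thm. 7.12]{PlR} says that $G(F)$ is dense in $G(\A^{v_0})$. For every compact open $K\subset G(\A_f^{v_0})$ it gives an isomorphism of $G(k)$-representations
\begin{equation}\label{strong}
L^2(G(F)\backslash G(\A))^{K\times G_c}\cong L^2(\Lambda_K\backslash G(k)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{twins}]
Apply Proposition \ref{realize}. The first claim is Theorem \ref{comparison}(2). For the second, take the invariants of $G_c\times\prod_{v\notin S}K_v$ in Theorem \ref{comparison}(1), and use \eqref{strong} for both groups.
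\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) $\Rightarrow$ (2). Prasad and Rapinchuk prove that weakly commensurable Zariski-dense $S$-arithmetic subgroups of $\bG(k)$ have the same field of definition, and that their ambient groups have isomorphic Tits indices at every place \cite[Thms. B, E]{PR09}.

(2) $\Rightarrow$ (3). Apply Proposition \ref{realize}. Choose $K=\prod_vK_v\subset G(\A_f^{v_0})$ and $K'=\prod_vK'_v$, with $(K_v,K'_v)$ as in Theorem \ref{comparison} for $v\in S$ and $K'_v=\varphi_v(K_v)$ for $v\notin S$. Such pairs can be made arbitrarily small. So we can arrange that $\Delta=\Lambda_K$ lies in $\Lambda$, that $\Delta'=\Lambda_{K'}$ lies in $\Lambda'$, and that $K_w$ is torsion-free for one finite place $w\notin S\cup\{v_0\}$. Then $\Delta$ and $\Delta'$ are torsion-free. By Theorem \ref{comparison}(1) and \eqref{strong}, they satisfy (3) with $\alpha=\varphi_{v_0}$.

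(3) $\Rightarrow$ (1). This is known (cf. \cite{BPR}), and we recall the argument. For a cocompact lattice $\Delta$, the character of $L^2(\Delta\backslash\bG(k))$ is the positive measure
$$f\mapsto\int_{\Delta\backslash\bG(k)}\sum_{\delta\in\Delta}f(g^{-1}\delta g)\,dg.$$
Its support is the union of the conjugates of $\Delta$, which is closed by cocompactness. So each element of $\alpha(\Delta)$ is conjugate to an element of $\Delta'$, and conversely. Thus $\Delta$ and $\Delta'$ are weakly commensurable. This property passes to commensurable groups \cite[Lem. 2.3]{PR09}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geometry}]
In real rank one, length-commensurable manifolds have weakly commensurable fundamental groups \cite[\S 8]{PR09}. Theorem \ref{main} then gives isospectral covers, since $\alpha$ induces an isometry of the symmetric space. Conversely, isospectral closed locally symmetric manifolds of negative curvature have the same set of lengths \cite[\S 10]{PR09}. Passing to a finite cover does not change the rational multiples of the lengths.
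\end{proof}

\subsection{Counting commensurability classes}
Arithmetic lattices attached to $(F,G)$ and $(F',G')$ are commensurable up to a $k$-automorphism of $\bG$ if and only if $F=F'$ and $G\cong G'$ \cite[Prop. 2.5]{PR09}. Let $(F,G)$ satisfy \eqref{star}, and let $c\in H^1(F,G^*_{\ad})$ define $G$. For finite $v$ let $d_v$ be the order of $c_v$, and put
$$\nu=\prod_{v\text{ finite},\ v\neq v_0}|(\Z/d_v\Z)^\times|.$$

\begin{prop}\label{count}
Up to $k$-automorphisms of $\bG$, the arithmetic lattices weakly commensurable with $\Lambda_K$ form exactly $\lceil\nu/2\rceil$ commensurability classes if $Cc_{v_0}=c_{v_0}$, and exactly $\nu$ otherwise. In types $A_2,A_3,A_5,D_{2n+1},E_6$, and for $K=\prod_vK_v$, each of these classes contains a lattice representation equivalent to $\Lambda_K$ itself.
\end{prop}

\begin{proof}
By Theorem \ref{main} and \cite[Thms. B, E]{PR09}, we must count the admissible $F$-groups with the same local ranks as $G$. As in the proof of Proposition \ref{realize}, each is defined by a class $c'$ which agrees with $c$ at $v_0$ and at all archimedean places. Such a class is determined by the generators $c'_v$ of the groups $\langle c_v\rangle$ at the remaining places. Construction \ref{rescale} realizes every choice of generators, so there are $\nu$ such classes.

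Two of them define isomorphic groups exactly when they are equal or exchanged by $C$. If $Cc_{v_0}\neq c_{v_0}$, the second possibility does not occur. Otherwise $C$ acts on the set of these classes, and it acts freely when $\nu>1$, because then some $d_v$ exceeds $2$.

In the listed types every $d_v$ divides $4$ or $6$. So $c'_v=\pm c_v$ for all finite $v$, and Theorem \ref{twins} applies.
\end{proof}

\subsection{Incommensurable families}

\begin{proof}[Proof of Corollary \ref{existence}]
Choose a number field $F$ with a place $v_0$ such that $F_{v_0}=k$, condition \eqref{star} holds, and all archimedean places other than $v_0$ are real. For $k=\R$ take $\Q(\sqrt{2})$, and for $k=\mathbb{C}$ take $\Q(\sqrt[3]{2})$. For non-archimedean $k$, Krasner's lemma and weak approximation give a totally real $F$.

Choose a quadratic extension $L/F$ which is complex above each archimedean $v\neq v_0$, and such that $L\otimes_Fk$ is the quadratic algebra attached to the Dynkin diagram of $\bG$. Let $G^*$ be the quasi-split group of the type of $\bG$ with splitting field $L$. Let $\Sigma$ be a set of $r\geq 1$ finite places, different from $v_0$, which split in $L$.

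A class in $H^1(F,G^*_{\ad})$ can be prescribed at any finite set of places \cite[Thm. 1.7]{BH}. So there is an admissible pair $(F,G)$ with $d_v=|A^\vee|\geq 3$ for all $v\in\Sigma$. Fix a level $K=\prod_vK_v$ with a torsion-free factor. For each $S\subset\Sigma$, apply Construction \ref{rescale} with $a_v=-1$ on $S$. This gives $2^r$ distinct classes in $H^1(F,G^*_{\ad})$, and hence at least $2^{r-1}$ pairwise non-isomorphic groups. We identify each with $\bG$ over $k$ by means of $\varphi_{v_0}$. By Theorem \ref{comparison}(1) and \eqref{strong}, each then provides a torsion-free cocompact lattice representation equivalent to $\Lambda_K$.

A continuous automorphism of $\bG(k)$ is semilinear over an automorphism $\beta$ of $k$ \cite{BT}. Suppose that it makes lattices attached to $(F,G_1)$ and $(F,G_2)$ commensurable. Then $\beta(F)=F$ and $G_2\cong G_1\otimes_{F,\beta}F$, by \cite[Prop. 2.5]{PR09}. For a given $G_1$ there are at most $[F:\Q]$ such groups $G_2$. We obtain at least $2^{r-1}/[F:\Q]$ lattices as required, and $r$ is arbitrary.

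Finally let $\bG=\SL_d$, with $k$ non-archimedean and $d\geq 3$. Our lattices embed in $\PGL_d(k)$. They remain representation equivalent there, as one sees by taking invariants under the center of $\SL_d(k)$ and inducing. So the quotients of the building are isospectral. A common finite cover of two quotients would give an automorphism of the building that conjugates finite-index subgroups of the two lattices. By a theorem of Tits, it comes from a semilinear automorphism of the group (see \cite[\S 3]{LSV}), and we have excluded this.
\end{proof}

\end{document}
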